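\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{d^\bot}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rsc}{\varrho_{\mathrm{SC}}}
\newcommand{\rmp}[1]{\varrho_{\mathrm{MP},#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\title{Random Matrices from Linear Codes and the Exact Rate of Convergence to Wigner's Semicircle Law}
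\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Xiong proved that the normalized Gram matrix of $p$ random codewords from a linear code of length $n$ and dual distance at least 5 obeys Wigner's semicircle law, with an error bound which is at best $n^{-1/12}$. In this paper we determine the error asymptotically. For all such codes over $\Fq$, and whenever $p,n/p\to\infty$, the largest error over intervals is asymptotic in probability to
$\frac{2}{3\pi}\sqrt{p/n}+\frac{2\sqrt\kappa}{\pi}\frac{\log p}{p}$,
where $\kappa=2$ for even $q$ and $\kappa=1$ for odd $q$. An upper bound of the same order holds with exponential tails. We also obtain the exact rate $\frac{2\sqrt\kappa}{\pi}\frac{\log p}{p}$ for the Marchenko-Pastur law in the whole range $p\le n$, where the previous bound was $n^{-1/4}$ for $p$ proportional to $n$.
\end{abstract}

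\begin{IEEEkeywords}
Group randomness, linear code, dual distance, convergence rate, Wigner's semicircle law, Marchenko-Pastur law, martingale.
\end{IEEEkeywords}

\section{Introduction}\label{intro}

One way to test whether a family of sequences is jointly random is to stack some of them into a matrix and compare its spectrum with that of a matrix with independent entries. For sequences from linear codes this ``group randomness'' test was studied by Babadi and Tarokh \cite{BT}. Xia and Xiong \cite{XX} showed that dual distance at least 5 forces the Marchenko-Pastur law. Chan, Tarokh and Xiong \cite{CTX} obtained the rate $n^{-1/4}$, where $n$ is the length of the code, and asked which condition on the dual distance would give the rate $n^{-1}$ (up to a factor $n^{\epsilon}$) known for independent entries. The exponent $1/4$ is still the one that appears in the recent work \cite{Chan}.

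When the number of sequences is much smaller than their length, the limit is Wigner's semicircle law. This was proved by Chan, Kung and Xiong \cite{CKX} under an additional condition on inner products. Chan and Xiong \cite{CX} removed that condition and gave a polynomial rate. In this paper we find the true rate for both laws, including the leading constant, assuming only that the dual distance is at least 5.

\subsection{Statement of Main Results}

Fix a prime power $q$, and put
\[\kappa=2 \ \text{ if $q$ is even},\qquad \kappa=1\ \text{ if $q$ is odd}.\]
Let $\C\subset\Fq^n$ be a linear code. Its dual distance $\db$ is the least weight of a nonzero word of $\C^\bot$. Let $\psi$ be the standard additive character of $\Fq$, applied to vectors entry by entry. For $p\le n$, pick $p$ distinct codewords uniformly at random, and let $\Phi$ be the $p\times n$ matrix whose rows are their images under $\psi$. Define
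\[\G=\frac1n\Phi\Phi^*,\qquad M=\sqrt{\frac np}\,(\G-I_p),\]
and let $\mu_\G$ and $\mu_M$ be the empirical spectral measures of these matrices. The semicircle law $\rsc$ and the Marchenko-Pastur law $\rmp{y}$, $0<y\le1$, have the densities
\[\frac{\sqrt{(4-x^2)_+}}{2\pi}\qquad\text{and}\qquad\frac{\sqrt{(4y-(x-1-y)^2)_+}}{2\pi xy}.\]
We measure the error by
\[\disc(\mu,\varrho)=\sup_{\I}|\mu(\I)-\varrho(\I)|,\]
where $\I$ runs over all intervals of $\mathbb R$. Our first result gives its asymptotic value.

\begin{theorem}\label{thmSC}
For any sequence of linear codes over $\Fq$ with $\db\ge5$, if $p\to\infty$ and $n/p\to\infty$, then
\[\disc(\mu_M,\rsc)\Big/\left(\frac{2}{3\pi}\sqrt{\frac pn}+\frac{2\sqrt\kappa}{\pi}\,\frac{\log p}{p}\right)\to1\quad\text{in probability}.\]
\end{theorem}

The second result is non-asymptotic.

\begin{theorem}\label{thmTail}
There is an absolute constant $C$ with the following property. If $\db\ge5$, $2\le p\le n$ and $t\ge0$, then with probability at least $1-\ee^{-t}$,
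\[\disc(\mu_\G,\rmp{p/n})\le C\,\frac{\log p+t}{p},\qquad
\disc(\mu_M,\rsc)\le C\left(\sqrt{\frac pn}+\frac{\log p+t}{p}\right).\]
\end{theorem}

In the range $c^{-1}n^{\gamma_1}\le p\le cn^{\gamma_2}$ with $0<\gamma_1\le\gamma_2<1$, \cite[Theorem 2]{CX} bounds the error on each interval by $n^{-\beta+\epsilon}$, outside an event of probability smaller than any power of $n$, where $\beta=\min\{\gamma_1/4,(1-\gamma_2)/8\}$. Theorem \ref{thmTail} with $t=\log^2n$ replaces $\beta$ by
\[4\beta=\min\left\{\gamma_1,\frac{1-\gamma_2}{2}\right\}.\]
By Theorem \ref{thmSC}, no family of codes with $\db\ge5$ admits a larger exponent on this range. This settles the question of the optimal exponent left open in \cite{CX}. In particular its largest value is $1/3$, attained at $p\asymp n^{1/3}$.

The third result shows that the first bound of Theorem \ref{thmTail} is also sharp.

\begin{theorem}\label{thmMP}
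For any sequence of linear codes over $\Fq$ with $\db\ge5$, if $p\to\infty$ and $p\le n$, then
\[\frac{p}{\log p}\,\disc(\mu_\G,\rmp{p/n})\to\frac{2\sqrt\kappa}{\pi}\quad\text{in probability}.\]
\end{theorem}

Thus the answer to the question of \cite{CTX} is that $\db\ge5$ suffices. To leading order, a binary Gold code with about $n^2$ words has the same error as the full code with $2^n$ words. The number 5 cannot be lowered, since both limit laws fail for first-order binary Reed-Muller codes, which have $\db=4$ (see \cite{CTX,CX}). All three theorems also hold when the codewords are drawn independently.

\subsection{Techniques and relation to previous work}

The proofs in \cite{CTX,CX} combine an approximate equation for the expected Stieltjes transform with McDiarmid's inequality. Much finer local laws are known for other models. The one in \cite{GNT} needs only four moments, but it needs independent entries. Those in \cite{FMPW,MM} allow dependence within a sample vector $x$, but assume that $|x^*Bx-\E x^*Bx|\le n^\epsilon\|B\|_F$ outside an event of probability smaller than any power of $n$. This fails for every code of polynomial size, as one sees from the zero codeword and the all-one matrix $B$. The constant in front of $\log p/p$ agrees with the one known for the Gaussian unitary ensemble \cite{CFLW} and, in the bulk, for Wigner matrices \cite{BLZ}; see \cite{LY} for the Laguerre unitary ensemble. These results do not apply to codes with $\db=5$, for which the character sums give no information beyond the fourth moment.

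We reveal the codewords one at a time and move the spectral parameter along a characteristic line of the Marchenko-Pastur equation. Each codeword is a rank-one perturbation, so it changes the argument of the characteristic polynomial by less than $\pi$. We therefore deal with martingales with bounded increments, for which a variance estimate already gives exponential tails. This proves Theorem \ref{thmTail}. The exact constants require a Lindeberg condition for quadratic forms in the resolvent. Having no higher moments, we derive it from the martingale structure of the resolvent itself.

Several ingredients come from earlier work. Adding rank-one terms and solving the resulting equation by characteristics goes back to Marchenko and Pastur \cite{MP}, and characteristics were used for local laws in \cite{HL,SW}. Shifting the spectral parameter at each rank-one update is the idea of the barrier method \cite{BSS,SV}. Row-by-row martingales for log-determinants appear in \cite{NV}, following Girko. Lemma \ref{goodl} is a good-$\lambda$ inequality in the manner of Burkholder \cite{Bur}, and Lemma \ref{smooth} is a form of Pleijel's inequality \cite{Ple}. Our lower bound uses Kistler's multiscale second moment method (see \cite{ABB}), with exponential weights as in \cite{Ber}.

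Section \ref{pre} collects the tools. In Section \ref{main} we state two results on the eigenvalue counting function (Theorems \ref{count} and \ref{sharp}) and deduce Theorems \ref{thmSC}--\ref{thmMP} from them. These two results are proved in Sections \ref{pcount} and \ref{psharp}. The second relies on an estimate of martingale increments (Theorem \ref{incr}), which is proved in Section \ref{pincr}.

\section{Preliminaries}\label{pre}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the operator, Frobenius and trace norms, and $\bC^+$ for the open upper half plane. Arguments and logarithms take their principal values. The positive constants $C,c$ may change from line to line, and are absolute unless stated otherwise.

\subsection{Linear codes of dual distance at least 5}

\begin{lemma}\label{code}
Assume $\db\ge5$. Let $x,x'$ be the images under $\psi$ of two independent uniform codewords, written as columns. For an $n\times n$ matrix $B$ put $Z(B)=x^*Bx-\Tr B$.

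(a) We have $\E xx^*=I_n$ and $\E|Z(B)|^2\le2\|B\|_F^2$.

(b) If $q$ is odd, or if $B'$ is symmetric, then $\E Z(B)Z(B')=\kappa\left(\Tr BB'-\sum_rB_{rr}B'_{rr}\right)$.

(c) We have $\E|x^*v|^4\le3\|v\|^4$ for $v\in\bC^n$, and $\E|x^*Bx'|^4\le9\|B\|_F^4$.
\end{lemma}

\begin{proof}
The mean of $\psi(\mathbf a\cdot\mathbf c)$ over $\mathbf c\in\C$ is zero whenever $\mathbf a$ has weight $1,2,3$ or $4$. Hence $\E xx^*=I_n$. Also, for $r\ne s$ and $t\ne u$, the mean of $\bar x_rx_s\bar x_tx_u$ is 1 if $(t,u)=(s,r)$, or if $q$ is even and $(t,u)=(r,s)$, and it is 0 otherwise. Since $Z(B)=\sum_{r\ne s}B_{rs}\bar x_rx_s$, we get
\[\E Z(B)Z(B')=\sum_{r\ne s}B_{rs}\left(B'_{sr}+(\kappa-1)B'_{rs}\right).\]
This gives (b), and (a) follows on taking $B'=B^*$. For (c), apply (a) to $vv^*$ and then to $B^*B$.
\end{proof}

\subsection{Martingale inequalities}

Given a filtration $(\mathcal F_j)$, we write $\E_j$ and $\Var_j$ for the mean and variance conditional on $\mathcal F_{j-1}$. The following inequality of Bennett type is \cite[Theorem 3.4]{Pin}, applied to the martingale stopped just before its conditional variance exceeds $v$.

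\begin{lemma}\label{bennett}
Let $X_j$ be martingale differences in a finite-dimensional Hilbert space, with $\|X_j\|\le h$. For $a,v>0$,
\[\P\Big(\exists k:\ \Big\|\sum_{j\le k}X_j\Big\|\ge a\ \text{ and }\ \sum_{j\le k}\E_j\|X_j\|^2\le v\Big)\le2\left(\frac{\ee v}{ah}\right)^{a/h}.\]
\end{lemma}

\begin{lemma}\label{goodl}
Let $f_1,\dots,f_k$ be bounded adapted complex random variables, and put
\[X=\sum_j(f_j-\E_jf_j),\qquad R=\Big(\sum_j\E_j|f_j|^2\Big)^{1/2}+\max_j|f_j|.\]
For $r\in\{2,4\}$ and $t\ge16$ we have $\E\left(|X|^r\one_{|X|>tR}\right)\le C\ee^{-t}\,\E|X|^r$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and put $h=2\lambda/t$ and $f'_j=f_j\one_{|f_j|\le h}$. Let $\tau$ be the first time a partial sum of $X$ exceeds $\lambda/2$ in modulus. On the event $\{\lambda<|X|\le2\lambda,\ |X|>tR\}$ we have $\tau\le k$ and $R\le h$. Thus the partial sum at time $\tau$ has modulus at most $\lambda/2+h$, we have $f'_j=f_j$ for all $j$, and $\sum|\E_j(f_j-f'_j)|\le R^2/h\le h$. It follows that
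\[\Big|\sum_{j>\tau}(f'_j-\E_jf'_j)\Big|\ge\frac\lambda2-2h\ge\frac{th}8.\]
This sum has increments at most $2h$, and on our event its conditional variance is at most $h^2$. By Lemma \ref{bennett}, applied conditionally on $\mathcal F_\tau$, the event has probability at most $2(4\ee/t)^{t/16}\,\P(\tau\le k)\le C\ee^{-t}\P(\tau\le k)$. Multiply by $(2\lambda)^r$, sum over $\lambda\in2^{\mathbb Z}$, and use Doob's maximal inequality.
\end{proof}

\subsection{Characteristics of the Marchenko-Pastur law}

For $0\le j\le n$, let $\nu_j$ be $(n-j)\delta_0$ plus $j$ times the image of $\rmp{j/n}$ under $x\mapsto nx$. Its total mass is $n$. For $z\in\bC^+$, its Stieltjes transform $s_j(z)=\int(x-z)^{-1}\dd\nu_j(x)$ is the unique solution $s\in\bC^+$ of
\begin{equation}\label{mpeq}
z=-\frac ns+\frac j{1+s}
\end{equation}
(see \cite{MP,SB}). The \emph{characteristic} with parameter $w\in\bC^+$ is the sequence
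\[z_j=n+\sqrt n\,w+jb,\qquad\text{where } b=1+\frac{\sqrt n}w.\]
Put $T=|w|^2$ and $m_j=T-j$. Then $\Im b<0$ and $\Im z_j=m_j|\Im b|$. We use only indices $j<T$. For these, (\ref{mpeq}) gives
\begin{equation}\label{const}
s_j(z_j)=b^{-1}-1.
\end{equation}
Conversely, given $k$ and $z\in\bC^+$, the parameter $w=-\sqrt n(1+1/s_k(z))$ satisfies $z_k=z$ and $T>k$, and it is holomorphic in $z$.

With $\sigma=|\Im b|/|b|\le1$, define
\[N_j=\Im z_j\,\Im s_j(z_j)=\sigma^2m_j,\qquad\alpha_j=\frac{|b|}{\Im z_j}=\frac1{\sigma m_j}.\]
The number $N_j=\int(\Im z_j)^2|x-z_j|^{-2}\dd\nu_j(x)$ is a smoothed count of the eigenvalues expected near $z_j$. It decreases with $j$. We shall often use
\[\alpha_j^2=\frac1{m_jN_j},\qquad\frac1{m_j}\le\alpha_j\le\frac1{N_j},\]
and, when $m_k\ge1$ and $r\ge2$,
\[\sum_{i<j\le k}\frac1{m_j}\le\log\frac{m_i}{m_k}\le\log(1+k),\qquad\sum_{j\le k}m_j^{-r}\le2m_k^{1-r}.\]
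Quantities attached to a second characteristic $w'$ carry a prime.

\begin{lemma}\label{det}
We have
\begin{gather}
\int\arg(z_j-x)\,\dd\nu_j(x)=n\arg z_0+j(\Im b-\arg b),\label{pot}\\
\int\frac{bb'\,\dd\nu_j(x)}{(x-z_j)(x-z'_j)}=\frac1{ww'-j}.\label{two}
\end{gather}
Formula (\ref{two}) remains true if $b',z'_j,w'$ are replaced by their conjugates.
\end{lemma}

\begin{proof}
Regard $b$ and $z_0=nb/(b-1)$ as functions of $z=z_0+jb$, and put $\Psi=n\log z_0+j(b-1-\log b)$. Then
\[\frac{\dd\Psi}{\dd b}=\frac{b-1}b\left(j-\frac n{(b-1)^2}\right)=-s_j(z)\frac{\dd z}{\dd b},\]
and $\Psi-n\log z\to0$ as $z\to\ii\infty$. So $\Psi=\int\log(z-x)\,\dd\nu_j(x)$, which gives (\ref{pot}). By (\ref{const}), the left side of (\ref{two}) equals $(b'-b)/(z_j-z'_j)$, which simplifies to the right side. The case $w=w'$ follows by continuity, and the conjugate case is the same computation.
\end{proof}

\section{Proof of Theorems \ref{thmSC}, \ref{thmTail} and \ref{thmMP}}\label{main}

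\subsection{Problem set-up}

From now on $\db\ge5$ and $p\le n$. The $0$-$1$ vectors of weight at most 2 lie in distinct cosets of $\C^\bot$, so $\#\C\ge1+n+\binom n2$. Hence $p$ independent uniform codewords are distinct with probability $\prod_{i<p}(1-i/\#\C)\ge\ee^{-2}$. Conditioning on this event multiplies the probability of any exceptional event by at most $\ee^2$. We may therefore assume that the rows of $\Phi$ are independent.

Let $x_1,\dots,x_p$ be these rows, written as columns, and let $\mathcal F_j$ be generated by $x_1,\dots,x_j$. For $0\le k\le p$ define
\[W_k=\sum_{j\le k}x_jx_j^*,\qquad F_k(E)=\#\{\text{eigenvalues of }W_k\text{ in }(E,\infty)\}-\nu_k((E,\infty)),\]
and $\Delta_k=\sup_E|F_k(E)|$. Note that $\Delta_k\le k$. We write $L=\log p$. The two technical results are as follows.

\begin{theorem}\label{count}
For $1\le k\le p$ and $u\ge C\log(2k)$, we have $\P(\Delta_k>u)\le\ee^{-cu}$.
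\end{theorem}

\begin{theorem}\label{sharp}
Fix $\epsilon>0$ and a nonempty open interval $\I\subset(-2,2)$. The following hold with probability tending to 1 as $p\to\infty$, uniformly in $n\ge p$ and in the code:

(a) $\pi\Delta_p\le(1+\epsilon)\sqrt\kappa L$;

(b) for both choices of sign, $\sup_{x\in\I}\left(\pm\pi F_p(n+p+\sqrt{np}\,x)\right)\ge(1-\epsilon)\sqrt\kappa L$.
\end{theorem}

We remark that the proof of Theorem \ref{count} uses the code only through Lemma \ref{code}(a). It applies to any independent vectors with $\E x_jx_j^*=I_n$ and $\Var(x_j^*Bx_j)\le K\|B\|_F^2$ for all $B$, with constants depending on $K$.

\subsection{Proof of the main theorems}

The eigenvalues of $W_p$ are those of $n\G$ together with $n-p$ zeros. Therefore
\[\disc(\mu_\G,\rmp{p/n})=\frac{\sup F_p-\inf F_p}p.\]
Theorem \ref{thmMP} now follows from Theorem \ref{sharp}, and the first bound of Theorem \ref{thmTail} from Theorem \ref{count}.

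Put $\theta=\sqrt{p/n}$ and let $f$ be the semicircle density. Substituting $1+\theta^2+\theta v$ for the variable in the Marchenko-Pastur density, and using that $f$ is H\"older continuous of order $1/2$, we get
\begin{align*}
\rmp{p/n}((1+\theta x,\infty))&=\int_{x-\theta}^\infty\frac{f(v)\,\dd v}{1+\theta v+\theta^2}\\
&=\rsc((x,\infty))+\theta f(x)-\theta\int_x^\infty vf(v)\,\dd v+O(\theta^{3/2})
\end{align*}
uniformly in $x$. (For $\theta\ge1/4$ the estimate is trivial.) Consequently
\begin{equation}\label{split}
\mu_M((x,\infty))-\rsc((x,\infty))=\frac{F_p(n+\sqrt{np}\,x)}p+\theta\,\frac{(x^2-1)\sqrt{(4-x^2)_+}}{6\pi}+O(\theta^{3/2}).
\end{equation}
This gives the second bound of Theorem \ref{thmTail}.

Now let $\theta\to0$. The coefficient of $\theta$ in (\ref{split}) is continuous. Its maximum is $1/(3\pi)$, attained at $x=\pm\sqrt3$, and its minimum is $-1/(3\pi)$, attained at $x=0$. We apply Theorem \ref{sharp}(a), and Theorem \ref{sharp}(b) on arbitrarily small fixed intervals around $\sqrt3$ and $0$. It follows that the supremum and the infimum of (\ref{split}) are asymptotic in probability to
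\[\pm\left(\frac\theta{3\pi}+\frac{\sqrt\kappa L}{\pi p}\right).\]
Their difference is $\disc(\mu_M,\rsc)$, and Theorem \ref{thmSC} is proved.

\section{Proof of Theorem \ref{count}}\label{pcount}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $W_k$. For $z\in\bC^+$ define the harmonic function
\begin{equation}\label{poisson}
D_k(z)=\sum_r\arg(z-\lambda_r)-\int\arg(z-x)\,\dd\nu_k(x)=\int\frac{\Im z}{|z-E|^2}F_k(E)\,\dd E.
\end{equation}
Fix a characteristic, and put
\begin{gather*}
G_j=b(W_j-z_j)^{-1},\qquad A_j=b(W_{j-1}-z_j)^{-1},\qquad P_j=A_j-G_j,\\
y_j=\frac{\Tr G_j+b-1}{\alpha_j},\qquad e_j=\Tr A_j+b-1,\qquad Z_j=x_j^*A_jx_j-\Tr A_j,\\
\xi_j=D_j(z_j)-D_{j-1}(z_{j-1}).
\end{gather*}
The matrices $G_j$ and $A_j$ are normal and have norm at most $\alpha_j$. Both $A_j$ and $e_j$ are $\mathcal F_{j-1}$-measurable, and $\E_jZ_j=0$. By (\ref{const}) and integration by parts,
\begin{equation}\label{ygrad}
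|y_j|=\Im z_j\left|\Tr(W_j-z_j)^{-1}-s_j(z_j)\right|=\Im z_j\,|\nabla D_j(z_j)|\le\pi\Delta_j.
\end{equation}
Note that $y_0=0$ and $D_0=0$.

The resolvent identity and the Sherman-Morrison formula give
\begin{equation}\label{res}
A_j-G_{j-1}=G_{j-1}A_j=A_j^2-G_{j-1}A_j^2,\qquad P_j=\frac{A_jx_jx_j^*A_j}{1+e_j+Z_j}.
\end{equation}
So $P_j$ has rank at most one and norm at most $2\alpha_j$, however small its denominator may be. We also have
\begin{equation}\label{xi}
\xi_j=\arg(1+e_j+Z_j)-\Im e_j+\Im\Tr\left(A_j-\log(1+A_j)\right).
\end{equation}
Indeed, moving from $z_{j-1}$ to $z_j$ changes the sum in (\ref{poisson}) by $-\Im\Tr\log(1+A_j)$. Adding $x_jx_j^*$ then changes it by an amount in $[0,\pi)$, by interlacing. By the rank-one determinant formula this amount is $\arg(1+x_j^*A_jx_j/b)$. By (\ref{pot}) the integral changes by $\Im b-\arg b$. Since $\arg b\in(-\pi,0)$, these three contributions combine to (\ref{xi}).

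\subsection{Estimates for one step}

We call the step $j$ \emph{regular} if $N_j\ge100$ and $|y_{j-1}|\le N_j/10$. This event lies in $\mathcal F_{j-1}$. By the spectral theorem,
\[\|G_j\|_F^2=\alpha_j^2\,\Im z_j\,\Im\Tr(W_j-z_j)^{-1}\le\frac1{m_j}\left(1+\frac{|y_j|}{N_j}\right).\]
By (\ref{res}) we have $\|A_j\|_F\le(1+\alpha_j)\|G_{j-1}\|_F$ and $e_j=\alpha_{j-1}y_{j-1}+\Tr G_{j-1}A_j$. Hence at a regular step
\begin{equation}\label{reg}
\|A_j\|_F^2\le\frac1{m_j}\left(1+\frac{3(1+|y_{j-1}|)}{N_j}\right)\le\frac2{m_j},\qquad
|e_j|\le\alpha_{j-1}|y_{j-1}|+\frac2{m_j}\le\frac14,
\end{equation}
and $\E_j|Z_j|^2\le4/m_j$ by Lemma \ref{code}(a).

\begin{lemma}\label{step}
Put $Q_j=m_j^{-1}(1+|y_{j-1}|^2/N_j)$. At a regular step we have

(a) $\left\|\E_j(G_j-G_{j-1})-\frac{e_j}{1+e_j}A_j^2\right\|_{\rm tr}\le C\alpha_j/m_j$;

(b) $|y_j-\E_jy_j|\le4$, $\Var_jy_j\le C/m_j$ and $|\E_jy_j|\le|y_{j-1}|+CQ_j$;

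(c) $|\xi_j|\le4$, $\Var_j\xi_j\le C/m_j$ and $|\E_j\xi_j|\le CQ_j$.
\end{lemma}

\begin{proof}
(a) Rewrite the formula for $P_j$ as
\begin{equation}\label{key}
(1+e_j)P_j=A_jx_jx_j^*A_j-Z_jP_j.
\end{equation}
Let $\|B\|\le1$. Then $\|A_jBA_j\|_F^2\le2\alpha_j^2/m_j$ and $|\Tr BP_j|\le2\alpha_j$. So (\ref{key}) and Lemma \ref{code}(a) give
\begin{equation}\label{varP}
\Var_j(\Tr BP_j)\le C\alpha_j^2/m_j.
\end{equation}
Since $Z_j$ is centered, the Cauchy-Schwarz inequality yields $|\E_j(Z_j\Tr BP_j)|\le C\alpha_j/m_j$. By duality, $\|\E_j(Z_jP_j)\|_{\rm tr}\le C\alpha_j/m_j$. Taking means in (\ref{key}), we get $\|\E_jP_j-A_j^2/(1+e_j)\|_{\rm tr}\le C\alpha_j/m_j$. Now use $G_j-G_{j-1}=A_j^2-G_{j-1}A_j^2-P_j$ and $\|G_{j-1}A_j^2\|_{\rm tr}\le2\alpha_j/m_j$.

(b) The first two claims follow from $|\Tr P_j|\le2\alpha_j$ and (\ref{varP}). By (\ref{reg}),
\[\left|\frac{e_j}{1+e_j}\Tr A_j^2\right|\le(|e_j|+2|e_j|^2)\|A_j\|_F^2\le\frac{\alpha_{j-1}|y_{j-1}|}{m_j}+C\alpha_jQ_j.\]
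Taking the trace in (a), we obtain
\[\alpha_j|\E_jy_j|\le\alpha_{j-1}\left(1+\frac1{m_j}\right)|y_{j-1}|+C\alpha_jQ_j.\]
The third claim follows, because $\alpha_{j-1}(1+1/m_j)=\alpha_j$ exactly.

(c) The last term of (\ref{xi}) is $\mathcal F_{j-1}$-measurable and has modulus at most $\|A_j\|_F^2\le2/m_j$. Thus $|\xi_j|\le4$. As the argument is a bounded function, we have
\[|\arg(1+\omega)-\arg(1+e_j)|\le C|\omega-e_j|,\qquad|\arg(1+\omega)-\Im\omega|\le C|\omega|^2\]
for \emph{all} $\omega\ne-1$. Take $\omega=e_j+Z_j$ and note that $|e_j|^2\le CQ_j$.
\end{proof}

\subsection{Estimates along a characteristic}

\begin{lemma}\label{flow}
There is an absolute constant $C_0\ge100$ with the following property. Let $0\le i<k\le p$ and $\ell=1+\log(m_i/m_k)$. If $u\ge C_0\ell$ and $N_k\ge C_0u$, then
\[\P\Big(|y_i|\le\frac u4\ \text{ and }\ \max\{|y_k|,|D_k(z_k)-D_i(z_i)|\}>u\Big)\le4\left(\frac{C_0\ell}{\ee u}\right)^{u/32}.\]
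\end{lemma}

\begin{proof}
Condition on $\mathcal F_i$ and assume $|y_i|\le u/4$. Let $\tau$ be the first $j\in(i,k]$ with $|y_j|>u$, or $\tau=k$ if there is none. All steps $i<j\le\tau$ are regular, and
\begin{equation}\label{sumQ}
\sum_{i<j\le\tau}Q_j\le\ell+\frac{2u^2}{N_k}\le\frac{3u}{C_0}.
\end{equation}
The function $\rho(y)=\sqrt{1+|y|^2}$ on $\bC=\mathbb R^2$ is increasing in $|y|$, and its gradient and Hessian have norm at most 1. By Lemma \ref{step}(b),
\[\E_j\rho(y_j)\le\rho(\E_jy_j)+\tfrac12\Var_jy_j\le\rho(y_{j-1})+CQ_j.\]
Consider the two stopped martingales
\[\sum_{i<j\le\tau}\left(\rho(y_j)-\E_j\rho(y_j)\right),\qquad\sum_{i<j\le\tau}(\xi_j-\E_j\xi_j).\]
They have increments at most 8 and conditional variance at most $C\ell$. If $C_0$ is large, Lemma \ref{bennett} shows that both have modulus less than $u/4$, outside an event of the stated probability. In that case (\ref{sumQ}) gives
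\[|y_\tau|\le\rho(y_\tau)\le1+\frac u4+\frac u4+\frac{3Cu}{C_0}\le u.\]
Hence $\tau=k$. Lemma \ref{step}(c) and (\ref{sumQ}) then give $|D_k(z_k)-D_i(z_i)|\le u$.
\end{proof}

\begin{lemma}\label{smooth}
We have $\pi|F_k(\Re z_k)|\le|D_k(z_k)|+C(|y_k|+N_k)$.
\end{lemma}

\begin{proof}
For real $x$ put $\vartheta=\arg(z_k-x)\in(0,\pi)$. Then $x>\Re z_k$ if and only if $\vartheta>\pi/2$. Moreover
\[\frac{\Im z_k}{x-z_k}=-\sin\vartheta\cos\vartheta+\ii\sin^2\vartheta,\qquad
\left|\pi\one_{\vartheta>\pi/2}-\vartheta+\sin\vartheta\cos\vartheta\right|\le C\sin^2\vartheta.\]
Sum over the eigenvalues of $W_k$ and subtract the integral against $\nu_k$. By (\ref{ygrad}), the term $\sin\vartheta\cos\vartheta$ contributes at most $|y_k|$. The sum and the integral of $\sin^2\vartheta$ together are at most $2N_k+|y_k|$.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

Choose $E_1,\dots,E_{k-1}>0$ with $\nu_k((E_r,\infty))=r$. Since $W_k\ge0$ has rank at most $k$, monotonicity gives
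\begin{equation}\label{quant}
\Delta_k\le1+\max_r|F_k(E_r)|.
\end{equation}
Let $u\ge C_0(1+\log(1+k))$. If $C_0u\ge n$, then $\Delta_k\le C_0u$ trivially. Assume $C_0u<n$. For $E>0$, the function $\eta\mapsto\eta\,\Im s_k(E+\ii\eta)$ increases continuously from $0$ to $n$. So for each $r$ there is a characteristic with $\Re z_k=E_r$ and $N_k=C_0u$. By Lemma \ref{flow} with $i=0$ and Lemma \ref{smooth}, we have $|F_k(E_r)|\le Cu$ outside an event of probability $4\ee^{-u/32}$. Thus $\P(\Delta_k>Cu)\le4k\ee^{-u/32}$. After a change of constants this is Theorem \ref{count}.

\section{Proof of Theorem \ref{sharp}}\label{psharp}

From now on $p$ is large. An event holds \emph{with high probability} if, for every $a>0$, it fails with probability at most $p^{-a}$ once $p\ge p_0(a)$, uniformly in the code, in $n\ge p$, and in the indices and characteristics involved. Put
\[H=\ee^{\sqrt L},\qquad\chi_j=\one_{\Delta_{j-1}\le L^2}.\]
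The number $H$ grows faster than any power of $L$ and more slowly than any power of $p$. By Theorem \ref{count}, with high probability $\Delta_j\le L^2$ for all $j\le p$. If $N_j\ge H$ and $\chi_j=1$, then step $j$ is regular by (\ref{ygrad}), and (\ref{reg}) and Lemma \ref{step} give
\begin{equation}\label{crude}
|e_j|\le CL^2\alpha_j,\qquad|\xi_j|\le4,\qquad|\E_j\xi_j|+\E_j\xi_j^2\le C/m_j.
\end{equation}
We need a more precise form of the last estimate. Define
\[c_j(w,w')=\frac12\Re\left(\frac1{w\overline{w'}-j}-\frac1{ww'-j}\right),\qquad
\ep_j=\frac1{m_j}\min\left\{1,\ H^{-1/5}+H\sqrt{m_j/T}\right\}.\]

\begin{theorem}\label{incr}
Let $w,w'$ be two characteristics, possibly equal, and let $1\le j\le p$ satisfy $N_j,N'_j\ge H$. With high probability,
\begin{gather*}
\E_j\xi_j=\frac{1-\kappa}2\,\Im\frac1{w^2-j}+O(\ep_j),\qquad\E_j|\xi_j|^3=O(\ep_j),\\
\E_j(\xi_j\xi'_j)=\kappa\,c_j(w,w')+O(\ep_j+\ep'_j).
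\end{gather*}
\end{theorem}

We assume this result for now and prove it in Section \ref{pincr}.

Suppose that $1\le k\le p$ and $N_k,N'_k\ge H$. Separating the terms with $m_j\ge T/H^2$, we find $\sum_{j\le k}\ep_j=O(\sqrt L)$. Comparison with an integral gives $\sum_{1\le j\le k}(\omega-j)^{-1}=-\log(1-k/\omega)+O(1)$ for $|\omega|\ge k+1$. Put $\zeta=\sqrt k/w$ and $\zeta'=\sqrt k/w'$; both lie in the unit disc. Theorem \ref{incr} then shows that, with high probability,
\begin{equation}\label{sums}
\sum_{j\le k}\E_j\xi_j=O(\sqrt L),\qquad
\sum_{j\le k}\E_j(\xi_j\xi'_j)=\frac\kappa2\log\left|\frac{1-\zeta\zeta'}{1-\zeta\overline{\zeta'}}\right|+O(\sqrt L).
\end{equation}

\subsection{The upper bound}

We prove Theorem \ref{sharp}(a) in three steps.

First, we claim that if $N_k\ge H$, then
\begin{equation}\label{up1}
\P\left(|D_k(z_k)|>(1+\epsilon)\sqrt\kappa L\right)\le p^{-1-\epsilon}.
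\end{equation}
Let $\lambda=\pm2/\sqrt\kappa$ and $\Gamma=\sum_{j\le k}\log\E_j\ee^{\lambda\xi_j}$, so that $\E\exp(\lambda D_k(z_k)-\Gamma)=1$. We have $|1-\zeta^2|/(1-|\zeta|^2)\le2T/m_k\le2(1+p)$. By Taylor's formula, Theorem \ref{incr} and (\ref{sums}), with high probability
\[\Gamma\le\frac{\lambda^2\kappa}4L+O(\sqrt L)=L+O(\sqrt L).\]
Markov's inequality now bounds the probability in (\ref{up1}) by $p^{-1-2\epsilon+o(1)}$.

Next, put $u=L/\sqrt{\log L}$. We claim that
\begin{equation}\label{up2}
N_k\ge3H\quad\Longrightarrow\quad|y_k|\le u/4\ \text{ with high probability}.
\end{equation}
Let $z=z_k$, and let $z'=z'_k$ be a point of the circle $|z'-z|=\Im z/4$. The integral formula for $N_k$ gives $N'_k\ge\frac9{25}N_k\ge H$. The map $z\mapsto\zeta$ is holomorphic from $\bC^+$ to the unit disc, so the Schwarz-Pick lemma gives
\[\left|\frac{\zeta-\zeta'}{1-\zeta\overline{\zeta'}}\right|\le\left|\frac{z-z'}{z-\overline{z'}}\right|\le\frac17,\qquad\text{hence}\qquad|\zeta-\zeta'|\le\frac{1-|\zeta|^2}6.\]
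Thus the logarithms in (\ref{sums}) for the pairs $(\zeta,\zeta)$, $(\zeta,\zeta')$ and $(\zeta',\zeta')$ differ by $O(1)$. With high probability, therefore, both $\sum\E_j(\xi_j-\xi'_j)$ and $\sum\E_j(\xi_j-\xi'_j)^2$ are $O(\sqrt L)$. We apply Lemma \ref{bennett} to the centered versions of $\chi_j(\xi_j-\xi'_j)$. Since $u\log(u/\sqrt L)/L\to\infty$, it gives $|D_k(z)-D_k(z')|\le u/64$ with high probability.

By Fubini's theorem and Markov's inequality, with high probability this bound holds outside a proportion $p^{-2}$ of the circle. Since $|D_k|\le\pi p$, the mean of $|D_k(z')-D_k(z)|$ over the circle is then at most $u/32$. By harmonicity, $\Im z\,|\nabla D_k(z)|$ is at most 8 times this mean. In view of (\ref{ygrad}), this proves (\ref{up2}).

Finally, given $E>0$, choose the characteristic with $\Re z_p=E$ and $N_p=C_0u$. Let $k$ be the largest index with $N_k\ge3H$, or $k=0$ if there is none. Then $k<p$ and $\log(m_k/m_p)=\log(N_k/N_p)=O(\sqrt L)$. By (\ref{up2}), or by $y_0=0$, and Lemma \ref{flow}, both $|y_p|$ and $|D_p(z_p)-D_k(z_k)|$ are at most $u$ with high probability. Lemma \ref{smooth} then gives
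\[\pi|F_p(E)|\le|D_k(z_k)|+O(u),\]
where $D_k(z_k)=0$ if $k=0$. Now use (\ref{up1}) and a union bound over the $p-1$ points in (\ref{quant}). Since $u=o(L)$ and $\epsilon$ is arbitrary, (a) follows.

\subsection{The lower bound}

Fix a compact interval $J\subset(0,\pi)$ of positive length with $2\cos J\subset\I$. Fix also an integer $K\ge4$ and real numbers $\lambda$ and $\delta>0$ such that
\begin{equation}\label{subcrit}
\frac{\kappa\lambda^2}4+K|\lambda|\delta<1.
\end{equation}
In this subsection constants may depend on these choices. Put $T=p+p^{1/K}$, and consider the characteristics $w=\sqrt T\ee^{\ii\varphi}$ with $\varphi\in J$. Since $n/T\ge1/2$, we have $\sigma\ge\frac13\sin\varphi$, so $N_p\ge cp^{1/K}\ge H$. Split $\{1,\dots,p\}$ into the blocks
\[\B_1=\{j:m_j\ge p^{1-1/K}\},\qquad\B_i=\{j:p^{1-i/K}\le m_j<p^{1-(i-1)/K}\}\quad(2\le i\le K-1),\]
and define
\[X_i(\varphi)=\sum_{j\in\B_i}\chi_j\xi_j,\qquad V_i(\varphi,\varphi')=\kappa\sum_{j\in\B_i}c_j(w,w'),\qquad v=\frac{\kappa L}{2K}.\]
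With high probability, $\sum_iX_i(\varphi)=D_p(z_p)$ for all $\varphi\in J$.

We have $|ww'-j|\ge cp$ and $|w\overline{w'}-j|\ge cp|\varphi-\varphi'|$. Hence $V_1(\varphi,\varphi)=v+O(1)$, and for $i\ge2$,
\begin{equation}\label{cov}
V_i(\varphi,\varphi)=v+o(1),\qquad|V_i(\varphi,\varphi')|\le\frac{Cp^{-(i-1)/K}}{|\varphi-\varphi'|},\qquad
\sum_{j\in\B_i}\left(\ep_j+\frac1{|w^2-j|}\right)=o(1).
\end{equation}
We claim that for fixed real numbers $a_i,a'_i$, uniformly in $\varphi,\varphi'\in J$,
\begin{equation}\label{laplace}
\log\E\exp\sum_i\left(a_iX_i(\varphi)+a'_iX_i(\varphi')\right)
=\sum_i\left(\frac v2\left(a_i^2+a_i'^2\right)+a_ia'_iV_i(\varphi,\varphi')\right)+O(\sqrt L),
\end{equation}
and that the error is $o(1)$ when $a_1=a'_1=0$.

To see this, write the exponent as $\sum_j\Theta_j$, where $\Theta_j$ collects the terms of step $j$, and put $\Gamma=\sum_j\log\E_j\ee^{\Theta_j}$. By (\ref{crude}) we always have $|\Gamma|\le CL$, and
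\[\log\E_j\ee^{\Theta_j}=\E_j\Theta_j+\tfrac12\E_j\Theta_j^2+O\left(\E_j|\Theta_j|^3+m_j^{-2}\right).\]
By Theorem \ref{incr} and (\ref{cov}), with high probability $\Gamma$ equals the right side of (\ref{laplace}), with the stated errors. The variable $U=\exp(\sum\Theta_j-\Gamma)$ has mean 1. The bound on $\Gamma$, together with its analogue for $2\Theta_j$, gives $\E U^2\le p^C$. By the Cauchy-Schwarz inequality, the exceptional event contributes less than any power of $p$ to $\E U$ and to $\E(U\ee^\Gamma)$. This proves (\ref{laplace}).

Now take $a_1=0$ and $a_i=\lambda$ for $i\ge2$, and define
\[Y(\varphi)=\prod_{i=1}^{K-1}\ee^{a_iX_i(\varphi)-a_i^2v/2}\,\one_{|X_i(\varphi)-a_iv|\le\delta L},\qquad
\overline Y=\frac1{|J|}\int_JY(\varphi)\,\dd\varphi.\]
Without the indicators, the mean of $Y(\varphi)$ would be $1+o(1)$ by (\ref{laplace}). By (\ref{laplace}) with $a_i\pm\delta$ in place of $a_i$, the part of this mean on which the $i$-th indicator vanishes is at most $2\exp(\delta^2v/2-\delta^2L+O(\sqrt L))=o(1)$. Hence $\E\overline Y\to1$.

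For the second moment, suppose first that $|\varphi-\varphi'|\ge p^{-1/K}$. Dropping the indicators and using (\ref{cov}) and (\ref{laplace}), we get $\E Y(\varphi)Y(\varphi')\le C$. This improves to $1+o(1)$ when $|\varphi-\varphi'|\ge p^{-1/(2K)}$. So these pairs contribute at most $1+o(1)$ to $\E\overline Y^2$.

For any other pair, let $r\in\{2,\dots,K-1\}$ be maximal with $|\varphi-\varphi'|<p^{-(r-1)/K}$. Then $V_i(\varphi,\varphi')=O(1)$ for $i>r$. Each factor of $Y(\varphi')$ with $2\le i\le r$ is at most $\exp(\lambda^2v/2+|\lambda|\delta L)$. By (\ref{laplace}), the product of all the remaining factors of $Y(\varphi)Y(\varphi')$ has mean $O(1)$. Thus the pairs with a given $r$ contribute at most
\[C\left(p^{-1/K}\,p^{\kappa\lambda^2/(4K)+|\lambda|\delta}\right)^{r-1},\]
which is $o(1)$ by (\ref{subcrit}).

It follows that $\overline Y\to1$ in probability. In particular, with probability tending to 1 there is a $\varphi\in J$ such that
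\begin{equation}\label{large}
\left|D_p(z_p)-\left(1-\frac2K\right)\frac{\kappa\lambda}2L\right|\le K\delta L.
\end{equation}
Since $z_p=n+T+2\sqrt{nT}\cos\varphi-m_pb$ and $|b|\le2\sqrt{n/p}$, we have
\[\frac{z_p-n-p}{\sqrt{np}}=2\cos\varphi+O(p^{1/K-1}).\]
The kernel in (\ref{poisson}) has total mass $\pi$, of which only $O(p^{1/K-1})$ lies outside $n+p+\sqrt{np}\,\I$. When $\Delta_p\le L^2$, that part contributes $o(1)$ to $D_p(z_p)$. Now take $\lambda$ close to $\pm2/\sqrt\kappa$, then $K$ large, and then $\delta$ small. Statement (b) follows from (\ref{large}), and the proof of Theorem \ref{sharp} is complete.

\section{Proof of Theorem \ref{incr}}\label{pincr}

\subsection{A Lindeberg estimate for $Z_k$}

The bound $\E_k|Z_k|^2\le4/m_k$ would allow $Z_k$ to be of order 1 with probability of order $1/m_k$, and such jumps could change the constant in Theorem \ref{sharp}. The next lemma excludes them when $m_k$ is much smaller than $T$. It also controls the diagonal term in Lemma \ref{code}(b).

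We write $X\preceq Y$ if $|X|\le L^CY$ with high probability, for some absolute constant $C$. Lemma \ref{bennett} will be used in the following form: if $h$ is deterministic, and a martingale has increments at most $Ch$ and conditional variance $\preceq h^2$, then its norm is $\preceq h$.

\begin{lemma}\label{lind}
If $1\le k\le p$ and $N_k\ge H$, then
\[\E_k\min\{|Z_k|^2,|Z_k|^3\}+\|\diag A_k\|_F^2\preceq\frac1{\sqrt H\,m_k}+\frac1T.\]
\end{lemma}

\begin{proof}
Write $m=m_k\ge H$ and $h=1/(Hm)+1/T$. All sums are over $1\le j<k$. Note that $\alpha_j^2\le1/(Hm_j)$ for $j\le k$. Let $x,x'$ be as in Lemma \ref{code}, independent of $x_1,\dots,x_p$. The norms $\|\cdot\|_{L^r}$ are taken with respect to $x,x'$ only, so they are random variables. Put $r_j(x)=\chi_j\left|\|A_jx\|^2-\|A_j\|_F^2\right|$. By normality, (\ref{reg}) and Lemma \ref{code}(a),
\begin{equation}\label{rj}
\chi_j\|A_j^*x\|^2=\chi_j\|A_jx\|^2\le\frac2{m_j}+r_j(x),\qquad
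\|r_j\|_{L^2}^2\le\frac{4\alpha_j^2}{m_j}\le\frac4{Hm_j^2}.
\end{equation}

\emph{Step 1: a martingale approximation of $A_k$.} Let $P_j^\circ=\chi_jP_j$ if $|Z_j|\le1/4$ and $\|A_jx_j\|^2\le4/m_j$, and let $P_j^\circ=0$ otherwise. Then
\begin{equation}\label{Pc}
P_j^\circ=\omega_jA_jx_jx_j^*A_j\ \text{ with }|\omega_j|\le2\chi_j,\qquad\|P_j^\circ\|_F\le8/m_j.
\end{equation}
We claim that
\begin{equation}\label{AB}
A_k=B-S,\qquad\text{where}\quad S=\sum_j(P_j^\circ-\E_jP_j^\circ)\quad\text{and}\quad\|B\|_F^2\preceq h.
\end{equation}
The norm $\|\chi_jP_j-P_j^\circ\|_F$ is at most $2\chi_j\alpha_j$, and it is at most $4r_j(x_j)$ when $|Z_j|\le1/4$. By Chebyshev's inequality and (\ref{rj}), its conditional second moment is at most $C\alpha_j^2/m_j$. These bounds sum to at most $C\alpha_k^2$. By Lemma \ref{bennett}, the martingale $\sum(G_j-\E_jG_j)=-\sum(P_j-\E_jP_j)$ therefore differs from $-S$ by a matrix of Frobenius norm $\preceq\alpha_k$. By Lemma \ref{step}(a) and (\ref{crude}),
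\[\sum_j\|\E_j(G_j-G_{j-1})\|_F\preceq\sum_j\frac{\alpha_j}{m_j}\le2\alpha_k.\]
Finally $\|A_k-G_{k-1}\|_F\preceq\alpha_k$ by (\ref{res}), and $G_0=-I_n/(\sqrt n\,w)$ satisfies $\|G_0\|_F^2=1/T$. This proves (\ref{AB}).

\emph{Step 2: the diagonal.} By (\ref{Pc}), normality and Lemma \ref{code}(c),
\[\E_j\|\diag P_j^\circ\|_F^2\le12\chi_j\sum_r\left((A_jA_j^*)_{rr}\right)^2\le12\chi_j\|A_jA_j^*\|_F^2\le\frac{24\alpha_j^2}{m_j}.\]
The increments of $\diag S$ are at most $16/m\le16\alpha_k$. Hence $\|\diag S\|_F\preceq\alpha_k$, and so $\|\diag A_k\|_F^2\preceq h$.

\emph{Step 3: bilinear forms.} We claim that
\begin{equation}\label{bil}
\left\|x^*A_kx'\,\one_{|x^*A_kx'|>m^{-1/4}/2}\right\|_{L^4}^4\preceq\frac1{Hm^2}+\frac1{T^2}.
\end{equation}
For fixed $x,x'$ put $f_j=x^*P_j^\circ x'$, and let $X=x^*Sx'$ and $R$ be as in Lemma \ref{goodl}. By (\ref{rj}), (\ref{Pc}) and Lemma \ref{code}(c),
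\begin{equation}\label{fj}
\E_j|f_j|^2\le12\left(\frac2{m_j}+r_j(x)\right)\left(\frac2{m_j}+r_j(x')\right).
\end{equation}
Since $x$ and $x'$ are independent, (\ref{rj}) shows that $\sum\E_j|f_j|^2$ is at most $C/m$ plus a function of $L^2$ norm at most $C/(\sqrt H\,m)$. Lemma \ref{code}(c) also gives $\sum\|f_j\|_{L^4}^4\le C/m^3$. Therefore
\[\left\|(R-Cm^{-1/2})_+\right\|_{L^4}^4\le\frac C{Hm^2}.\]
Apply Lemma \ref{goodl} with $r=4$ and $t=L^2$, and average over $x,x'$. Since $\|X\|_{L^4}\le Cp/m$, we get
\[\E\left\|X\one_{|X|>L^2R}\right\|_{L^4}^4\le C\ee^{-L^2}(p/m)^4.\]
By Markov's inequality, $\|X\one_{|X|>L^2R}\|_{L^4}\le1/m$ with high probability. Also $\|x^*Bx'\|_{L^4}^4\preceq h^2$ by (\ref{AB}). Altogether,
\[\left\|(|x^*A_kx'|-CL^2m^{-1/2})_+\right\|_{L^4}^4\preceq\frac1{Hm^2}+\frac1{T^2}.\]
As $m\ge H$, we have $CL^2m^{-1/2}\le m^{-1/4}/4$, and (\ref{bil}) follows. Since $N_j\ge H$ for $j<k$, the estimate (\ref{bil}) also holds with $A_j,m_j$ in place of $A_k,m$, simultaneously for all such $j$.

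\emph{Step 4: quadratic forms.} Now put $f_j=x^*P_j^\circ x$, and let $X=x^*Sx$ and $R$ be as in Lemma \ref{goodl}. By (\ref{fj}) with $x'=x$, the sum $\sum\E_j|f_j|^2$ is at most $C/m$ plus a function of $L^1$ norm at most $C/(Hm)$. To bound $\max|f_j|$, consider the $\mathcal F_j$-measurable variables
\[t_j=\left\|f_j\one_{|f_j|>m_j^{-1/2}}\right\|_{L^2}^2.\]
Since $P_j^\circ$ has rank at most one, we have $0\le t_j\le\|f_j\|_{L^2}^2\le C/m^2\le Ch$. By (\ref{Pc}),
\[|f_j|\le2\max\{|x^*A_jx_j|,|x_j^*A_jx|\}^2.\]
Given $\mathcal F_{j-1}$, both $(x,x_j)$ and $(x_j,x)$ are distributed as $(x,x')$. So Step 3 applies, and it gives
\[\sum_j\E_jt_j\preceq\sum_j\left(\frac1{Hm_j^2}+\frac1{T^2}\right)\le2h,\]
where we used $k<T$. Since $\Var_jt_j\le Ch\,\E_jt_j$, Lemma \ref{bennett} yields $\sum t_j\preceq h$. As $\|(\max|f_j|-m^{-1/2})_+\|_{L^2}^2\le\sum t_j$, we conclude that
\[\left\|(R-Cm^{-1/2})_+\right\|_{L^2}^2\preceq h.\]
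We have $\|X\|_{L^2}\le Cp/m$. As in Step 3, Lemma \ref{goodl} with $r=2$ shows that $\|X\one_{|X|>L^2R}\|_{L^2}\le1/m$ with high probability. Moreover $\Tr S\preceq m^{-1/2}$ by (\ref{Pc}) and Lemma \ref{bennett}, and $\|Z(B)\|_{L^2}^2\preceq h$ by (\ref{AB}). Since $Z(A_k)=Z(B)-X+\Tr S$, we obtain
\[\left\|(|Z(A_k)|-L^Cm^{-1/2})_+\right\|_{L^2}^2\preceq h.\]
Given $\mathcal F_{k-1}$, the variables $Z_k$ and $Z(A_k)$ have the same law. Using $\min\{s^2,s^3\}\le8a^3+4(s-a)_+^2$ for $s,a\ge0$, we get $\E_k\min\{|Z_k|^2,|Z_k|^3\}\preceq m^{-3/2}+h$. Together with Step 2 this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{incr}}

All the estimates below hold with high probability. Put $\delta_j=m_j\ep_j^2\le\ep_j$, so that
\[\delta_j\asymp\min\left\{\frac1{m_j},\ \frac{H^{-2/5}}{m_j}+\frac{H^2}T\right\}.\]
Each of $|e_j|^2$, $\alpha_j/m_j$ and $m_j^{-2}$ is $O(\delta_j)$. Let $\omega=e_j+Z_j$. By Lemma \ref{lind} and the bounds $\E_j|Z_j|^2\le4/m_j$ and $\|A_j\|_F^2\le2/m_j$,
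\begin{equation}\label{lind2}
\E_j\min\{|\omega|^2,|\omega|^3\}+\|\diag A_j\|_F^2\le C\delta_j.
\end{equation}

By interlacing, the eigenvalue counting function of $W_{j-1}$ differs from that of $\nu_j$ by at most $\Delta_j+1\le L^2+1$. The integrand in (\ref{two}) has total variation at most $2\pi\alpha_j\alpha'_j$, and $L^2\alpha_j\alpha'_j\le\ep_j+\ep'_j$. So integration by parts and Lemma \ref{det} give
\begin{equation}\label{traces}
\Tr A_jA'_j=\frac1{ww'-j}+O(\ep_j+\ep'_j),\qquad\Tr A_j(A'_j)^*=\frac1{w\overline{w'}-j}+O(\ep_j+\ep'_j).
\end{equation}

For all $\omega\ne-1$ we have
\[\arg(1+\omega)=\Im\omega-\tfrac12\Im(\omega^2)+O\left(\min\{|\omega|^2,|\omega|^3\}\right).\]
The last term of (\ref{xi}) is $\frac12\Im\Tr A_j^2+O(\alpha_j/m_j)$. Hence
\[\E_j\xi_j=\tfrac12\Im\left(\Tr A_j^2-\E_jZ_j^2\right)+O(\delta_j).\]
If $q$ is even, then $W_{j-1}$ is real, so $A_j$, $A'_j$ and their adjoints are symmetric. Thus Lemma \ref{code}(b) applies for every $q$, and it gives $\E_jZ_j^2=\kappa\Tr A_j^2+O(\delta_j)$. With (\ref{traces}) this proves the formula for $\E_j\xi_j$.

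By (\ref{xi}) we also have
\[|\xi_j|\le C\min\{1,|\omega|\}+|e_j|+\frac2{m_j},\qquad|\xi_j-\Im Z_j|\le C\min\{|\omega|,|\omega|^2\}+\frac2{m_j}.\]
So (\ref{lind2}) yields $\E_j|\xi_j|^3\le C\delta_j\le C\ep_j$, as required, and also $\E_j(\xi_j-\Im Z_j)^2\le C\delta_j$. By the Cauchy-Schwarz inequality,
\[\E_j(\xi_j\xi'_j)=\E_j(\Im Z_j\,\Im Z'_j)+O\left(\ep_j\sqrt{m_j/m'_j}+\ep'_j\sqrt{m'_j/m_j}\right).\]
For fixed $j$ the quantity $\ep_j\sqrt{m_j}$ is decreasing in $T$, so the error is $O(\ep_j+\ep'_j)$. Finally, we have $\Im Z_j\,\Im Z'_j=\frac12\Re(Z_j\overline{Z'_j}-Z_jZ'_j)$ and $\overline{Z(B)}=Z(B^*)$. Lemma \ref{code}(b), (\ref{lind2}) and (\ref{traces}) therefore give
\[\E_j(\Im Z_j\,\Im Z'_j)=\kappa\,c_j(w,w')+O(\ep_j+\ep'_j).\]
This proves Theorem \ref{incr}, and with it Theorems \ref{thmSC} and \ref{thmMP}.

\end{document}
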